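# On quenched limit theorems for fields of martingale differences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the quenched central limit theorem and invariance principle for stationary fields of martingale differences $f\circ T_{\mathbf i}$, $\mathbf i\in\mathbb Z^d$. That is, the convergence holds under almost every conditional probability given the past. This was known when one of the generating transformations is ergodic, and the limit is then Gaussian. We assume no ergodicity, and the limit need not be Gaussian.

For $f\in L^2$ and a completely commuting filtration, convergence in the quadratic Wasserstein distance takes place along a sequence of rectangles if and only if the conditional variances tend to their ergodic limit. This is always so for cubes. It is so for all rectangles if $f\in L^2\log^{d-1}L$, and no weaker moment condition suffices. As an application we obtain the quenched invariance principle for random fields under the Maxwell–Woodroofe condition.

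## 1. Introduction and quenched limit theorems

The theorem of Billingsley and Ibragimov on ergodic sequences of martingale differences has an almost sure refinement: the convergence persists when almost any past of the process is fixed (cf. [DL]). For a Markov chain this is the central limit theorem started at a point. Such theorems are called *quenched*, and they do not follow from their unconditional versions (cf. [VWo]). We study them for random fields.

Let $T_1,\dots,T_d$ be commuting automorphisms of a standard Borel probability space $(\Omega,\mathcal A,\mu)$. Put $T_{\mathbf i}=T_1^{i_1}\cdots T_d^{i_d}$, $U_qf=f\circ T_q$ and $U_{\mathbf i}f=f\circ T_{\mathbf i}$. All sub-$\sigma$-algebras are supposed to contain the null sets. The $\sigma$-algebra of $T_q$-invariant sets is $\mathcal I_q$, and $\mathcal I=\bigcap_q\mathcal I_q$.

As in [V19], a *multiple filtration* is a family $(\mathcal F_j^{(q)})_{j\in\mathbb Z,\,1\le q\le d}$ with
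$$\mathcal F_j^{(q)}\subset \mathcal F_{j+1}^{(q)}=T_q^{-1}\mathcal F_j^{(q)},\qquad T_r^{-1}\mathcal F_j^{(q)}=\mathcal F_j^{(q)}\quad(r\ne q).$$
Write $E_j^{(q)}=E(\cdot\mid\mathcal F_j^{(q)})$. A function $f$ is a *martingale difference in direction $q$* if $f=E_0^{(q)}f-E_{-1}^{(q)}f$, and a *martingale difference* if this holds for all $q$. The filtration is *completely commuting* if all the operators $E_j^{(q)}$ commute. This is the usual setting of orthomartingales.

Put $\mathcal F_{\mathbf i}=\bigcap_q\mathcal F_{i_q}^{(q)}$. We call $\mathcal F_{\mathbf 0}$ the *past* and write $E_{\mathbf 0}=E(\cdot\mid\mathcal F_{\mathbf 0})$. Let $\mu_\omega$ be a regular conditional probability given $\mathcal F_{\mathbf 0}$, and let $\mathcal L_\omega(X)$ be the law of $X$ under $\mu_\omega$.

For $\mathbf n\in\mathbb N^d$ and $\mathbf t\in[0,1]^d$ let $|\mathbf n|=n_1\cdots n_d$ and
$$S_{\mathbf n}(f)=\sum_{\mathbf 1\le\mathbf i\le\mathbf n}U_{\mathbf i}f,\qquad 
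W_{\mathbf n}(f)(\mathbf t)=\frac1{\sqrt{|\mathbf n|}}\sum_{\mathbf 1\le\mathbf i\le\mathbf n}\ \prod_{q=1}^d\min\{1,(n_qt_q-i_q+1)^+\}\,U_{\mathbf i}f .$$
Thus $W_{\mathbf n}(f)\in C([0,1]^d)$ interpolates the normalized partial sums. By $\mathbf n\to\infty$ we mean $\min_qn_q\to\infty$. A sequence lies *in a sector* if $\max_qn_q/\min_qn_q$ is bounded along it.

Under $\mu$, the sums $S_{\mathbf n}(f)/\sqrt{|\mathbf n|}$ of martingale differences are asymptotically normal if some $T_q$ is ergodic [V15]. In [V19], Volný removed this assumption and obtained a mixture of normal laws in the limit. The non-normal limits are studied further in [GiLV] and [V26].

The quenched theorem was proved by Peligrad and Volný [PV] when some $T_q$ is ergodic. They treat cubes for $f\in L^2$ and rectangles for $f\in L^2\log^{d-1}L$, and they show for $d=2$ that $L^2$ is not enough for rectangles. Extensions to conditions of Hannan type, again with a Gaussian limit, are given in [ZRP] and [RZ].

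**Example** ([WaW]). Let $U_{(i,j)}f=e_ie'_j$, where all $e_i,e'_j$ are independent $\mathcal N(0,1)$ variables. Let $\mathcal F_l^{(1)}$ be generated by $(e_i)_{i\le l}$ and all the $e'_j$, and define $\mathcal F_l^{(2)}$ symmetrically. The action is ergodic, but neither $T_1$ nor $T_2$ is. The processes $W_{\mathbf n}(f)$ converge to a product $B(t_1)B'(t_2)$ of independent Brownian motions. Given $\mathcal F_0^{(1)}$, the normalized sum is normal with variance $(e_1'+\dots+e'_{n_2})^2/n_2$, which does not converge. So the past cannot be replaced by a half-space in what follows.

To our knowledge it has remained open whether the quenched theorem holds without an ergodic generator, even for a bounded field and an ergodic $\mathbb Z^2$ action. Theorem 1 shows that it does, and determines the sequences of rectangles along which it holds.

Let $\mathsf d$ be the quadratic Wasserstein distance between laws on $C([0,1]^d)$ with finite second moment. It is a complete metric, and convergence in $\mathsf d$ means weak convergence together with uniform integrability of $\|x\|_\infty^2$ ([Vi, Chapter 6]). A measurable family of laws $(\nu_\omega)$ is *invariant* if $\nu_{T_q\omega}=\nu_\omega$ a.s. for every $q$.

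**Theorem 1.** *Let $f\in L^2$ be a martingale difference for a completely commuting filtration. Put $\sigma^2=E(f^2\mid\mathcal I)$ and $\sigma_{\mathbf n}^2=E_{\mathbf 0}S_{\mathbf n}(f)^2/|\mathbf n|$. There is an invariant family $(\nu_\omega)$ such that for almost every $\omega$ and every sequence $\mathbf n\to\infty$,*
$$\mathsf d\big(\mathcal L_\omega(W_{\mathbf n}(f)),\nu_\omega\big)\to0\quad\text{if and only if}\quad\sigma_{\mathbf n}^2(\omega)\to\sigma^2(\omega).$$
*For almost every $\omega$ these convergences take place*

*(a) along all sequences lying in a sector;*

*(b) along all sequences, if $Ef^2\log^{d-1}(e+|f|)<\infty$.*

If the action is ergodic, $\nu_\omega$ does not depend on $\omega$ and is therefore also the limit under $\mu$. Evaluation at $\mathbf t=\mathbf 1$ then gives the quenched CLT, with the limit law of [V19].

We do not describe $\nu_\omega$ further. The Example shows that it need not be the law of a random multiple of a Brownian sheet, which is the form stated in Theorem 10 of the arXiv version of [V19]. That theorem is not used here.

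Theorem 1 is derived from a result on bounded fields which needs no commutation. A *statistic* is a family
$$Z_{\mathbf n}=\frac1{\sqrt{|\mathbf n|}}\sum_{a=1}^kS_{[\mathbf n\cdot\mathbf t_a]}(f_a),\qquad \mathbf n\in\mathbb N^d,$$
where the $f_a$ are bounded martingale differences, $\mathbf t_a\in[0,1]^d$, and $[\mathbf n\cdot\mathbf t]=([n_1t_1],\dots,[n_dt_d])$. Statistics form a vector space.

**Theorem 2.** *Let $Z^1,\dots,Z^k$ be statistics for an arbitrary multiple filtration. Let $\varphi$ be a continuous function of polynomial growth on $\mathbb R^k$, and let $\mathcal C\subset\mathcal F_{\mathbf 0}$ be a $\sigma$-algebra. Then the functions $E(\varphi(Z^1_{\mathbf n},\dots,Z^k_{\mathbf n})\mid\mathcal C)$ are uniformly bounded and converge almost surely as $\mathbf n\to\infty$.*

The moment condition in Theorem 1(b) is exact in every dimension.

**Proposition 3.** *Let $\lambda$ be a symmetric law with finite variance and $\int x^2\log^{d-1}(e+|x|)\,d\lambda=\infty$. There is a martingale difference $f$ of law $\lambda$, for a completely commuting filtration, with the following property. For almost every $\omega$, the laws $\mathcal L_\omega(S_{\mathbf n}(f)/\sqrt{|\mathbf n|})$ are not tight along some sequence $\mathbf n\to\infty$.*

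The proof of Theorem 2 is built on the main idea of [V19]. The quadratic variation in one direction converges only in distribution. Jensen's inequality, used in two directions, shows that it is nevertheless close to an invariant function, and a version of McLeish's theorem then applies.

That argument compares expectations, so it gives no pointwise information. The additional step here is to express the conditional error through statistics of dimension $d-1$ on a relatively independent self-joining. By induction the error has an almost sure limit, and this limit can be estimated by its expectation.

Theorem 2 is proved in Section 2, and Theorem 1 and Proposition 3 in Section 3. Section 4 deals with the conditions of Maxwell–Woodroofe and Hannan.

## 2. Proof of Theorem 2

We begin with three elementary facts. For $\mathbf i\ge\mathbf 0$ we have $\mathcal F_{\mathbf 0}\subset\mathcal F_{\mathbf i}=T_{\mathbf i}^{-1}\mathcal F_{\mathbf 0}$, hence
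$$E_{\mathbf 0}U_{\mathbf i}=E_{\mathbf 0}U_{\mathbf i}E_{\mathbf 0}.\tag1$$

Let $f$ be a martingale difference, $p\ge2$, and $A\in\mathcal F_{\mathbf 0}$. The variables $1_AU_{\mathbf i}f$, $\mathbf i\ge\mathbf 1$, have the martingale difference property in each direction. Apply Burkholder's inequality, in the form $\|\sum\xi_j\|_p^2\le C_p\sum\|\xi_j\|_p^2$, once in each direction. Since $A$ is arbitrary, for bounded $f$ and finitely many real $a_{\mathbf i}$ we get
$$E_{\mathbf 0}\Big|\sum_{\mathbf i\ge\mathbf 1}a_{\mathbf i}U_{\mathbf i}f\Big|^p\le C_{p,d}\|f\|_\infty^p\Big(\sum a_{\mathbf i}^2\Big)^{p/2}.\tag2$$

A maximum of $1_A|S_{\mathbf k}(f)|$ over some coordinates of $\mathbf k$ is a submartingale in each of the others. Doob's inequality, used $d$ times, gives Cairoli's inequality
$$E_{\mathbf 0}\max_{\mathbf k\le\mathbf n}|S_{\mathbf k}(f)|^p\le\Big(\frac p{p-1}\Big)^{pd}E_{\mathbf 0}|S_{\mathbf n}(f)|^p.\tag3$$

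We use the following version of McLeish's theorem.

**Lemma 4** ([V19, Proposition 3, case (vi)]). *For each $k$ let $(X_{k,j})_{j\geq 1}$ be a finite sequence of square integrable martingale differences for a filtration $(\mathcal G_{k,j})_{j\ge0}$, and let $\zeta_k\ge0$ be $\mathcal G_{k,0}$-measurable. Suppose that $E\max_jX_{k,j}^2\to0$, that $\sum_jX_{k,j}^2-\zeta_k\to0$ in probability, and that $\zeta_k\to\zeta$ in distribution. Then $\sum_jX_{k,j}$ converges to the law with characteristic function $Ee^{-t^2\zeta/2}$.*

If $(\zeta_k)$ is only tight, passing to subsequences gives
$$E\exp\Big(\mathrm i\sum_jX_{k,j}\Big)-Ee^{-\zeta_k/2}\to0.\tag4$$

*Proof of Theorem 2.* Boundedness follows from (2). For the convergence it suffices to show that
$$E_{\mathbf 0}\exp(\mathrm iZ_{\mathbf n})\ \text{ converges a.s. for every statistic }Z.\tag5$$
Indeed, for almost every $\omega$ the laws $\mathcal L_\omega(Z^1_{\mathbf n},\dots,Z^k_{\mathbf n})$ have bounded moments of all orders by (2). By (5) their characteristic functions converge on $\mathbb Q^k$. So these laws converge weakly, and the integrals of $\varphi$ converge. Conditional dominated convergence then allows us to replace $\mathcal F_{\mathbf 0}$ by $\mathcal C$.

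We prove (5) by induction, assuming Theorem 2 for all $\mathbb Z^{d-1}$ actions. For $d=1$ the index $\mathbf v$ below is absent and no assumption is needed.

Fix a statistic $Z$ and a direction $q$. Write $\mathbf n=(m,\mathbf v)$, where $m=n_q$ and $\mathbf v$ consists of the other coordinates. Choose $0=s_0<\dots<s_B=1$ containing the $q$-th coordinates of all the $\mathbf t_a$. Define $b(j)$, depending on $m$, by $[ms_{b(j)-1}]<j\le[ms_{b(j)}]$. Grouping terms by their $q$-th index gives
$$Z_{\mathbf n}=\sum_{j=1}^mX_{\mathbf n,j},\qquad X_{\mathbf n,j}=\frac1{\sqrt m}U_q^jF_{\mathbf v}^{b(j)},$$
where
$$F_{\mathbf v}^b=\frac1{\sqrt{|\mathbf v|}}\sum_{a:\,t_{a,q}\ge s_b}\ \sum_{\mathbf 1\le\mathbf u\le[\mathbf v\cdot\mathbf t_a']}U_{(0,\mathbf u)}f_a$$
and $\mathbf t_a'$ is $\mathbf t_a$ without its $q$-th coordinate.

Each $F^b_{\mathbf v}$ is a martingale difference in direction $q$. For fixed $j$, the family $(U_q^jF^b_{\mathbf v})_{\mathbf v}$ is a statistic for the $\mathbb Z^{d-1}$ action generated by the $T_r$, $r\ne q$. The past of this action contains $\mathcal F_{\mathbf 0}$. Define
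$$G_{\mathbf v}=\sum_{b=1}^B(s_b-s_{b-1})(F^b_{\mathbf v})^2,\qquad Y_{m,\mathbf v}=\frac1m\sum_{j=1}^mU_q^jG_{\mathbf v},\qquad\bar Y_{\mathbf v}=E(G_{\mathbf v}\mid\mathcal I_q),$$
$$h_{m,\mathbf v}=E_{\mathbf 0}(Y_{m,\mathbf v}-\bar Y_{\mathbf v})^2 .$$
The next three lemmas hold for every $Z$ and $q$. We prove them after completing the argument.

**Lemma 5.** *For fixed $m$, the functions $h_{m,\mathbf v}$ are uniformly bounded and converge a.s. as $\mathbf v\to\infty$.*

**Lemma 6.** $\lim_{m\to\infty}\lim_{\mathbf v\to\infty}Eh_{m,\mathbf v}=0$.

**Lemma 7.** *Almost surely, $h_{m,\mathbf v}\to0$ as $(m,\mathbf v)\to\infty$.*

By (2) and Lemma 5 with $m=1$, the functions $E_{\mathbf 0}\bar Y_{\mathbf v}^2$ are uniformly bounded. For each $b$, the family $m^{-1/2}\sum_{j\le m}U_q^jF^b_{\mathbf v}$ is itself a statistic. Apply Lemma 7 to it, with $[ms]$ in place of $m$. For each fixed $s\in[0,1]$ we obtain
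$$E_{\mathbf 0}\Big(\frac1m\sum_{j=1}^{[ms]}U_q^j(F^b_{\mathbf v})^2-s\,E\big((F^b_{\mathbf v})^2\mid\mathcal I_q\big)\Big)^2\to0\quad\text{a.s.}$$
Take the difference between $s=s_b$ and $s=s_{b-1}$, and sum over $b$. Together with (2) this yields
$$E_{\mathbf 0}\Big(\sum_jX_{\mathbf n,j}^2-\bar Y_{\mathbf v}\Big)^2\to0,\qquad E_{\mathbf 0}\sum_jX_{\mathbf n,j}^4\le\frac Cm\qquad\text{a.s.}\tag6$$

The function $\bar Y_{\mathbf v}$ is the limit of the averages of $U_q^{-j}G_{\mathbf v}$, $j\ge0$, so it is $\mathcal F_0^{(q)}$-measurable. Hence
$$\mathcal G_{\mathbf n,j}=\sigma(\bar Y_{\mathbf v},X_{\mathbf n,1},\dots,X_{\mathbf n,j})$$
(here no null sets are added) is contained in $\mathcal F_j^{(q)}$. It follows that $E_{\mathbf 0}(1_AX_{\mathbf n,j})=0$ for $A\in\mathcal G_{\mathbf n,j-1}$. These $\sigma$-algebras are countably generated. So, outside a single null set of $\omega$, all the sequences $(X_{\mathbf n,j})_j$ are martingale differences for them under $\mu_\omega$.

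By (6) we may apply (4) under $\mu_\omega$, along any sequence $\mathbf n\to\infty$. Thus
$$E_{\mathbf 0}e^{\mathrm iZ_{\mathbf n}}-E_{\mathbf 0}e^{-\bar Y_{\mathbf v}/2}\to0\quad\text{a.s.}$$
Finally,
$$\big|E_{\mathbf 0}e^{-\bar Y_{\mathbf v}/2}-E_{\mathbf 0}e^{-Y_{m,\mathbf v}/2}\big|\le h_{m,\mathbf v}^{1/2}.$$
For each fixed $m$, the function $E_{\mathbf 0}e^{-Y_{m,\mathbf v}/2}$ converges a.s. by the induction hypothesis. By Lemma 7, $E_{\mathbf 0}e^{-\bar Y_{\mathbf v}/2}$ is therefore almost surely Cauchy. This proves (5). ∎

*Proofs of Lemmas 5–7*

*Proof of Lemma 5.* For $d=1$ there is nothing to prove. For $d\ge2$, let $\hat\mu$ be the relatively independent joining of three copies of $\mu$ over $\mathcal I_q$ (cf. [Fu]). This is the measure on $\Omega^3$ with
$$\int g_0(\omega_0)g_1(\omega_1)g_2(\omega_2)\,d\hat\mu=E\big[g_0\,E(g_1\mid\mathcal I_q)\,E(g_2\mid\mathcal I_q)\big]\tag7$$
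for bounded $g_0,g_1,g_2$. It is symmetric in the three coordinates. For $r\ne q$ it is preserved by $T_r\times T_r\times T_r$, because $T_r^{-1}\mathcal I_q=\mathcal I_q$. The $\sigma$-algebras $(\mathcal F_j^{(r)})^{\otimes3}$, $r\ne q$, with null sets added, form a multiple filtration for this $\mathbb Z^{d-1}$ action.

Let $g$ be a bounded martingale difference in a direction $r\ne q$. We claim that each $g(\omega_l)$ is one on $\Omega^3$; a related observation is made in [GiLV, Section 3]. Let $g_0,g_1,g_2$ be bounded and $\mathcal F_{-1}^{(r)}$-measurable. This $\sigma$-algebra is $T_q$-invariant, so by the ergodic theorem $E(g_1\mid\mathcal I_q)$ and $E(g_2\mid\mathcal I_q)$ are $\mathcal F_{-1}^{(r)}$-measurable too. Hence the right side of (7) vanishes when $g_0$ is replaced by $gg_0$. This proves the claim.

Consequently the families $(U_q^jF_{\mathbf v}^b)(\omega_l)$ are statistics on $\Omega^3$. For fixed $m$,
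$$\Delta_{\mathbf v}=\big(Y_{m,\mathbf v}(\omega_0)-G_{\mathbf v}(\omega_1)\big)\big(Y_{m,\mathbf v}(\omega_0)-G_{\mathbf v}(\omega_2)\big)$$
is a fixed polynomial in finitely many of them. By (7), its conditional expectation given $\omega_0$ is $(Y_{m,\mathbf v}-\bar Y_{\mathbf v})^2(\omega_0)$.

Let $\mathcal C$ be generated by the sets $\{\omega_0\in A\}$, $A\in\mathcal F_{\mathbf 0}$. Then $\mathcal C$ is contained in the past of the new action, and $E_{\hat\mu}(\Delta_{\mathbf v}\mid\mathcal C)=h_{m,\mathbf v}(\omega_0)$. The induction hypothesis gives the result. ∎

*Proof of Lemma 6.* This is the argument of [V19, Lemma 8], adapted to statistics. For $d=1$ the lemma is the mean ergodic theorem, so let $d\ge2$.

We first note a one-dimensional fact. Let $V_j=(V_j^1,\dots,V_j^B)$, $j\in\mathbb Z$, be stationary martingale differences with all moments finite. Let $\zeta$ be the limit of the ergodic averages of $\sum_b(s_b-s_{b-1})(V_j^b)^2$. Then
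$$E\Big(\frac1{\sqrt m}\sum_{j=1}^mV_j^{b(j)}\Big)^4\to3E\zeta^2.\tag8$$
Indeed, the sum of the squares of the terms $V_j^{b(j)}/\sqrt m$ tends to $\zeta$, which is a function of $(V_j)_{j\le0}$. The sum of their fourth moments is $O(1/m)$. So Lemma 4 applies. By Burkholder's inequality the sixth moments of the sums are bounded, and (8) follows.

Since $\bar Y_{\mathbf v}=E(Y_{m,\mathbf v}\mid\mathcal I_q)$, we have
$$0\le Eh_{m,\mathbf v}=EY_{m,\mathbf v}^2-E\bar Y_{\mathbf v}^2.\tag9$$
By the induction hypothesis, as $\mathbf v\to\infty$ the sequences $(U_q^jF^1_{\mathbf v},\dots,U_q^jF^B_{\mathbf v})_{j\in\mathbb Z}$ converge to a stationary sequence $(V_j)$, in finite-dimensional distributions and with all moments. Orthogonality of each term to bounded continuous functions of finitely many earlier terms passes to the limit. So the $V_j$ are martingale differences. In particular
$$\alpha_q=\lim_m\lim_{\mathbf v}EY_{m,\mathbf v}^2=E\zeta^2$$
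exists. By (9) and Lemma 5, $\beta_q=\lim_{\mathbf v}E\bar Y_{\mathbf v}^2$ exists as well, and $\alpha_q\ge\beta_q$. We have to show that equality holds.

Apply (8) to $(V_j)$, and also to the original sequence with $\mathbf v$ fixed. This gives
$$\lim_m\lim_{\mathbf v}EZ_{\mathbf n}^4=3\alpha_q,\qquad\lim_{\mathbf v}\lim_mEZ_{\mathbf n}^4=3\beta_q.\tag{10}$$
The same statements hold for $Z$ in any other direction $r$.

Let $\varepsilon>0$. By (10), $\lim_{n_q}EZ_{\mathbf n}^4$ is within $\varepsilon$ of $3\beta_q$ once the other coordinates exceed some $N$. Fix $n_r>N$. The limit of $EZ_{\mathbf n}^4$ as all coordinates except $n_r$ tend to infinity exists. It can be computed with $n_q$ growing as fast as we wish, so it too is within $\varepsilon$ of $3\beta_q$. Letting $n_r\to\infty$ and then $\varepsilon\to0$, we get $\alpha_r=\beta_q$.

Likewise $\alpha_q=\beta_r$. Therefore
$$\alpha_q\ge\beta_q=\alpha_r\ge\beta_r=\alpha_q .\qquad∎$$

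*Proof of Lemma 7.* We use blocks, as in [V15] and [PV]. Fix $m$, let $M\ge m$, and put $k=[M/m]$. Since $\bar Y_{\mathbf v}$ is $T_q$-invariant,
$$Y_{M,\mathbf v}-\bar Y_{\mathbf v}=\frac mM\sum_{l=0}^{k-1}U_q^{lm}(Y_{m,\mathbf v}-\bar Y_{\mathbf v})+\frac1M\sum_{j=km}^{M-1}U_q^j(Y_{1,\mathbf v}-\bar Y_{\mathbf v}).$$
This is a convex combination. Let $h^*_{m,N}$ be the supremum of $h_{m,\mathbf v}$ over $\mathbf v\ge N\mathbf 1$. By convexity, (1) and the boundedness of $h_{1,\mathbf v}$, for such $\mathbf v$ we have
$$h_{M,\mathbf v}\le E_{\mathbf 0}\Big(\frac1k\sum_{l=0}^{k-1}U_q^{lm}h^*_{m,N}\Big)+\frac{Cm}M.$$
By Birkhoff's theorem and dominated convergence, the right side converges a.s. to a function with expectation $Eh^*_{m,N}$. Hence
$$E\limsup_{(M,\mathbf v)\to\infty}h_{M,\mathbf v}\le\lim_{N\to\infty}Eh^*_{m,N}=\lim_{\mathbf v\to\infty}Eh_{m,\mathbf v}.$$
The equality holds because, by Lemma 5, $h_{m,\mathbf v}$ converges boundedly and almost surely. By Lemma 6 the last expression tends to zero as $m\to\infty$. ∎

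## 3. The invariance principle

For $H\in L^1(\mathcal F_{\mathbf 0})$ put $Q_qH=E_{\mathbf 0}U_qH$. By (1), the $Q_q$ are commuting Markov operators preserving $\mu$, and $Q^{\mathbf i}:=\prod_qQ_q^{i_q}=E_{\mathbf 0}U_{\mathbf i}$ for $\mathbf i\ge\mathbf 0$. Let
$$A_{\mathbf n}=\frac1{|\mathbf n|}\sum_{\mathbf 0\le\mathbf i\le\mathbf n-\mathbf 1}Q^{\mathbf i}.$$
The function $E(H\mid\mathcal I)$ is $\mathcal F_{\mathbf 0}$-measurable, being a limit of backward averages. So both $A_{\mathbf n}H$ and $A_{\mathbf n}Q^{\mathbf 1}H$ tend to it in $L^1$.

We use two classical theorems on commuting $L^1$–$L^\infty$ contractions ([Kr, §§6.1 and 6.3]). By the theorem of Dunford and Schwartz, $A_{\mathbf n}H$ converges a.s. along cubes for $H\in L^1$. By that of Zygmund and Fava, it converges a.s. as $\mathbf n\to\infty$ for $H\in L\log^{d-1}L$.

In a sector, $A_{\mathbf n}(|H|1_{|H|>L})$ is at most a constant times the average over the enclosing cube. Truncating $H$ at $L$ and letting $L\to\infty$, we conclude:
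$$\text{a.s., }A_{\mathbf n}H\to E(H\mid\mathcal I)\text{ in every sector, and without restriction if }H\in L\log^{d-1}L.\tag{11}$$

Define
$$\rho_{\mathbf n}(g)^2=E_{\mathbf 0}\|W_{\mathbf n}(g)\|_\infty^2=\frac1{|\mathbf n|}E_{\mathbf 0}\max_{\mathbf k\le\mathbf n}S_{\mathbf k}(g)^2.$$
For a martingale difference $g\in L^2$, conditional orthogonality and (3) give
$$\frac1{|\mathbf n|}E_{\mathbf 0}S_{\mathbf n}(g)^2=A_{\mathbf n}Q^{\mathbf 1}g^2,\qquad\rho_{\mathbf n}(g)^2\le4^dA_{\mathbf n}Q^{\mathbf 1}g^2.\tag{12}$$

*Proof of Theorem 1.* By (11) and (12), $\sigma_{\mathbf n}^2\to\sigma^2$ a.s. in the cases (a) and (b). It remains to construct $\nu_\omega$ and to prove the equivalence.

Suppose first that $f$ is bounded, and write $W_{\mathbf n}=W_{\mathbf n}(f)$. The weights in the definition of $W_{\mathbf n}$ lie in $[0,1]$. Hence (2) gives
$$E_{\mathbf 0}|W_{\mathbf n}(\mathbf t)-W_{\mathbf n}(\mathbf s)|^p\le C_p\Big(\sum_q|t_q-s_q|\Big)^{p/2},\qquad E_{\mathbf 0}\Big(W_{\mathbf n}(\mathbf t)-\frac{S_{[\mathbf n\cdot\mathbf t]}(f)}{\sqrt{|\mathbf n|}}\Big)^2\le\frac C{\min_qn_q}.$$
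For almost every $\omega$ the laws $\mathcal L_\omega(W_{\mathbf n})$ are tight, by Kolmogorov's criterion with $p>2d$. Their finite-dimensional distributions at rational points converge by Theorem 2. The fourth moments of $\|W_{\mathbf n}\|_\infty$ are bounded by (2) and (3). So $\mathcal L_\omega(W_{\mathbf n})$ converges in $\mathsf d$ to some $\nu_\omega$ as $\mathbf n\to\infty$.

To prove invariance, let $\varphi$ be a bounded Lipschitz function of finitely many coordinates, and put $\psi(\omega)=\int\varphi\,d\nu_\omega$. By (2), $\|U_q\varphi(W_{\mathbf n})-\varphi(W_{\mathbf n})\|_2\to0$. With (1) this gives $E_{\mathbf 0}U_q\psi=\psi$. Since $\|U_q\psi\|_2=\|\psi\|_2$, it follows that $U_q\psi=\psi$. Countably many $\varphi$ determine a law, so $(\nu_\omega)$ is invariant.

Now let $f\in L^2$. Put $P_{\mathbf i}=\prod_q(E^{(q)}_{i_q}-E^{(q)}_{i_q-1})$ and, as in [VWa], $f_K=P_{\mathbf 0}(f1_{|f|\le K})$. By commutation the $f_K$ are bounded martingale differences, and $f_K\to f$ in $L^2$. Let $\nu_\omega^K$ be the corresponding limits. We restrict $K$ to a sequence along which
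$$\delta_K^2=E\big((f-f_K)^2\mid\mathcal I\big)\to0\quad\text{a.s.}$$
The function $(f-f_K)^2-f^2$ belongs to $L^2$. By (11), with no restriction on $\mathbf n$,
$$A_{\mathbf n}Q^{\mathbf 1}(f-f_K)^2-\sigma_{\mathbf n}^2\to\delta_K^2-\sigma^2\quad\text{a.s.}$$
Fix $\omega$ outside all the exceptional sets. Along any sequence with $\sigma_{\mathbf n}^2(\omega)\to\sigma^2(\omega)$, (12) now gives
$$\limsup\mathsf d\big(\mathcal L_\omega(W_{\mathbf n}(f)),\nu_\omega^K\big)\le\limsup\rho_{\mathbf n}(f-f_K)(\omega)\le2^d\delta_K(\omega).\tag{13}$$
The cubes form such a sequence, so $(\nu_\omega^K)_K$ is Cauchy. Its limit $\nu_\omega$ is invariant. By (13), $\mathcal L_\omega(W_{\mathbf n}(f))\to\nu_\omega$ along every such sequence.

Taking cubes, we also see that $\int x(\mathbf 1)^2\,d\nu_\omega(x)=\sigma^2(\omega)$. Convergence in $\mathsf d$ implies convergence of this second moment, which proves the converse. ∎

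*Proof of Proposition 3.* The argument is the one behind the necessity part of Smythe's law of large numbers [S]. Take independent variables $r_{\mathbf i}\ge0$ and $\varepsilon_{\mathbf i}$, $\mathbf i\in\mathbb Z^d$, where the $\varepsilon_{\mathbf i}$ are symmetric signs and $r_{\mathbf i}\varepsilon_{\mathbf i}$ has law $\lambda$. Let $\mathcal F_j^{(q)}$ be generated by all the $r_{\mathbf i}$ and by the $\varepsilon_{\mathbf i}$ with $i_q\le j$. This filtration is completely commuting, and $f=r_{\mathbf 0}\varepsilon_{\mathbf 0}$ is a martingale difference for the shifts.

For fixed $N$, the number of $\mathbf n\ge N\mathbf 1$ with $|\mathbf n|\le x$ is of order $x\log^{d-1}x$. Hence
$$\sum_{\mathbf n\ge N\mathbf 1}\mu(r_{\mathbf n}^2>N|\mathbf n|)=\infty.$$
By the Borel–Cantelli lemma, almost surely for every $N$ there is $\mathbf n\ge N\mathbf 1$ with $r_{\mathbf n}^2>N|\mathbf n|$. Under $\mu_\omega$ the value $r_{\mathbf n}$ is fixed, and $|S_{\mathbf n}(f)|\ge r_{\mathbf n}$ for at least one of the two values of $\varepsilon_{\mathbf n}$. Thus $\mu_\omega(S_{\mathbf n}(f)^2>N|\mathbf n|)\ge1/2$. ∎

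## 4. Applications

In this section the filtration is completely commuting and $f$ is $\mathcal F_{\mathbf 0}$-measurable. Let $\Psi(x)$ be either $x$ or $x\log^{d-1}(e+x)$. Let $\|\cdot\|_\Psi$ be its Luxemburg norm, and put $\|g\|=\|g^2\|_\Psi^{1/2}$. This is the norm of $L^2$ in the first case and of $L^2\log^{d-1}L$ in the second. We have $\|g\|_2\le\|g\|$. Conditional expectations and the $U_{\mathbf i}$ are contractions for all these norms.

We consider the conditions
$$\text{(Maxwell–Woodroofe)}\qquad\sum_{\mathbf n\ge\mathbf 1}\frac{\|E(S_{\mathbf n}(f)\mid\mathcal F_{\mathbf 1})\|}{|\mathbf n|^{3/2}}<\infty,\tag{14}$$
$$\text{(Hannan)}\qquad f=\sum_{\mathbf j\ge\mathbf 0}P_{-\mathbf j}f,\qquad\sum_{\mathbf j\ge\mathbf 0}\|P_{-\mathbf j}f\|<\infty.\tag{15}$$

Under (14), the unconditional CLT and invariance principle are due to Peligrad and Zhang [PZ] and to Giraudo [Gi]. For $d=1$ the quenched version is a theorem of Cuny and Merlevède [CM]. For $d\ge2$ we know of no quenched result under (14), even for Bernoulli fields.

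Under (15) a random centering is needed already for $d=1$ [VWo]. As in [ZRP] and [RZ], which contain the case of an ergodic generator, we center by $\Pi=\prod_q(I-E_0^{(q)})$.

**Theorem 8.** *Let $X_{\mathbf n}=W_{\mathbf n}(f)$ if (14) holds, or $X_{\mathbf n}=\Pi W_{\mathbf n}(f)$ if (15) holds. There is an invariant family $(\nu_\omega)$ such that $\mathsf d(\mathcal L_\omega(X_{\mathbf n}),\nu_\omega)\to0$ for almost every $\omega$. The convergence holds in every sector if $\|\cdot\|$ is the norm of $L^2$, and as $\mathbf n\to\infty$ without restriction if it is the norm of $L^2\log^{d-1}L$.*

We need a conditional maximal inequality. For $\mathbf N\in\mathbb N^d$ and $J\subset\{1,\dots,d\}$, let $\mathbf N_J$ be the vector with coordinates $N_q1_{q\in J}$. Put
$$\Gamma_{\mathbf N}=\prod_q(I-Q_q^{N_q}).$$

**Lemma 9.** *For $h\in L^2(\mathcal F_{\mathbf 0})$ and all $\mathbf n,\mathbf N$,*
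$$\rho_{\mathbf n}(\Gamma_{\mathbf N}h)^2\le8^d|\mathbf N|\,A_{\mathbf n}\Big(\sum_JQ^{\mathbf 1+\mathbf N_J}h^2\Big).$$

*Proof of Theorem 8.* We shall find bounded martingale differences $m_K$, constants $c_K$, and $\mathcal F_{\mathbf 0}$-measurable functions $H_K\ge0$ with $\|H_K\|_\Psi<\infty$ and $EH_K\to0$, such that
$$\big(E_{\mathbf 0}\|X_{\mathbf n}-W_{\mathbf n}(m_K)\|_\infty^2\big)^{1/2}\le(A_{\mathbf n}H_K)^{1/2}+c_K(\min_qn_q)^{-1/4}.\tag{16}$$
This suffices. By (11), the right side tends to $E(H_K\mid\mathcal I)^{1/2}$, which tends to zero a.s. along a subsequence of $K$. The argument following (13) then applies.

The last term of (16) will come from the following estimate. Let $J\ne\emptyset$, and let $g$ be bounded and a martingale difference in each direction outside $J$. Put $\Sigma_{\mathbf c,\mathbf k}=\sum_{\mathbf 1\le\mathbf u\le\mathbf k}U_{(\mathbf c,\mathbf u)}g$, where $1\le c_q\le n_q+1$ for $q\in J$ and $k_q\le n_q$ for $q\notin J$. Apply (2) and (3) with $p=4$ in the directions outside $J$, and sum over $\mathbf c$. This gives
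$$|\mathbf n|^{-2}E_{\mathbf 0}\max_{\mathbf c,\mathbf k}\Sigma_{\mathbf c,\mathbf k}^4\le C/\min_qn_q.\tag{17}$$

*The Maxwell–Woodroofe condition.* Put
$$a(\mathbf n)=|\mathbf n|\,\|A_{\mathbf n}f\|=\|E(S_{\mathbf n}(f)\mid\mathcal F_{\mathbf 1})\|.$$
As in [PU], $a$ is subadditive in each coordinate. In one coordinate, averaging $a(N)\le a(u)+a(N-u)$ over $u$ gives $a(N)\le4N^{-1}\sum_{u\le N}a(u)$. Hence $a(\mathbf N)\le4^d|\mathbf N|^{-1}\sum_{\mathbf u\le\mathbf N}a(\mathbf u)$.

From now on $\mathbf N$ runs through the vectors whose coordinates are powers of $2$. Put $h_{\mathbf N}=2^{-d}A_{\mathbf N}f$ and $w_{\mathbf N}=|\mathbf N|^{1/2}\|h_{\mathbf N}\|$. Since $\sum_{\mathbf N\ge\mathbf u}|\mathbf N|^{-3/2}\le C|\mathbf u|^{-3/2}$, condition (14) implies $w=\sum_{\mathbf N}w_{\mathbf N}<\infty$.

The averages $A^{(q)}_N$ of a single $Q_q$ satisfy $A^{(q)}_N-A^{(q)}_{2N}=\frac12(I-Q_q^N)A^{(q)}_N$. Telescoping in each direction gives
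$$\sum_{\max_qN_q<2^l}\Gamma_{\mathbf N}h_{\mathbf N}=\prod_q(I-A^{(q)}_{2^l})f.$$
The right side is $f$ plus $2^d-1$ terms $\pm A_{\mathbf N}f$ with $|\mathbf N|\ge2^l$. Therefore $f=\sum_{\mathbf N}\Gamma_{\mathbf N}h_{\mathbf N}$, with absolute convergence in $L^2$.

Let $h_{\mathbf N,K}=h_{\mathbf N}1_{|h_{\mathbf N}|\le K}$ if $|\mathbf N|\le K$, and $h_{\mathbf N,K}=0$ otherwise. Put $g_K=\sum_{\mathbf N}\Gamma_{\mathbf N}h_{\mathbf N,K}$. We omit the terms with $w_{\mathbf N}=0$. The inequalities of Minkowski and Cauchy–Schwarz, together with Lemma 9, give $\rho_{\mathbf n}(f-g_K)^2\le A_{\mathbf n}H_K$, where
$$H_K=8^dw\sum_{\mathbf N}\frac{|\mathbf N|}{w_{\mathbf N}}\sum_JQ^{\mathbf 1+\mathbf N_J}(h_{\mathbf N}-h_{\mathbf N,K})^2.$$
We have $\|H_K\|_\Psi\le16^dw^2$, and $EH_K\to0$ by dominated convergence.

Next, $g_K=\prod_q(I-Q_q)h$ with the bounded function $h=\sum_{\mathbf N}|\mathbf N|A_{\mathbf N}h_{\mathbf N,K}$. On $L^2(\mathcal F_{\mathbf 0})$ we have
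$$I-Q_q=(I-E_{-1}^{(q)})+(I-U_q)E_{-1}^{(q)}.$$
Expanding the product yields Gordin's decomposition [Go],
$$g_K=m_K+\sum_{J\ne\emptyset}\prod_{q\in J}(I-U_q)\,g_{K,J}.$$
Here $m_K$ is a bounded martingale difference, and $g_{K,J}$ is a bounded martingale difference in the directions outside $J$. The partial sums of the term indexed by $J$ telescope into $2^{|J|}$ sums of the type in (17). This proves (16).

*Hannan's condition.* The functions $e_{\mathbf j}=U_{\mathbf j}P_{-\mathbf j}f$ are martingale differences. The operator $\Pi$ fixes $U_{\mathbf i}e_{\mathbf j}$ if $\mathbf i\ge\mathbf 1$ and annihilates it otherwise. Hence
$$\Pi S_{\mathbf k}(f)=\sum_{\mathbf j\ge\mathbf 0}S_{\mathbf k-\mathbf j}(e_{\mathbf j}),$$
where empty sums are zero. Let $e_{\mathbf j,K}=P_{\mathbf 0}(e_{\mathbf j}1_{|e_{\mathbf j}|\le K})$ if $\mathbf j\le K\mathbf 1$, and $e_{\mathbf j,K}=0$ otherwise. With $m_K=\sum_{\mathbf j}e_{\mathbf j,K}$,
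$$\Pi S_{\mathbf k}(f)-S_{\mathbf k}(m_K)=\sum_{\mathbf j}S_{\mathbf k-\mathbf j}(e_{\mathbf j}-e_{\mathbf j,K})-\sum_{\mathbf j\le K\mathbf 1}(S_{\mathbf k}-S_{\mathbf k-\mathbf j})(e_{\mathbf j,K}).$$
For fixed $K$, the second sum consists of a bounded number of sums of the type in (17), with $|J|=1$. For the first sum put $w_{\mathbf j}=\|e_{\mathbf j}\|$ and $w=\sum w_{\mathbf j}$, again omitting zero terms. By (12) and the Cauchy–Schwarz inequality, (16) holds with
$$H_K=4^dw\sum_{\mathbf j}w_{\mathbf j}^{-1}Q^{\mathbf 1}(e_{\mathbf j}-e_{\mathbf j,K})^2.$$
Since $\|e_{\mathbf j}-e_{\mathbf j,K}\|\le2^dw_{\mathbf j}$, the norm $\|H_K\|_\Psi$ is finite. Again $EH_K\to0$ by dominated convergence. ∎

*Proof of Lemma 9.* Operators built from $U_q$ and the $E_j^{(q)}$ commute with those belonging to another direction. Consequently
$$U_{\mathbf i}\Gamma_{\mathbf N}h=\prod_q\big(U_q^{i_q}-R^{(q)}_{i_q}\big)h,\qquad R_i^{(q)}=E_i^{(q)}U_q^{i+N_q}.$$
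Put $D_i^{(q)}=U_q^i$ for $1\le i\le N_q$, and $D_i^{(q)}=(I-E^{(q)}_{i-N_q})U_q^i$ for $i>N_q$. Summing over the $i\in[1,k]$ with $i\equiv k \pmod{N_q}$, we get
$$\sum\big(U_q^i-R_i^{(q)}\big)=M_k^{(q)}-R_k^{(q)},\qquad\text{where } M_k^{(q)}=\sum D_i^{(q)}.$$

Split the rectangle $[\mathbf 1,\mathbf n]$ into its residue classes $\Lambda$ modulo $\mathbf N$. There are at most $|\mathbf N|$ of them. By the Cauchy–Schwarz inequality,
$$\max_{\mathbf k\le\mathbf n}S_{\mathbf k}(\Gamma_{\mathbf N}h)^2\le2^d|\mathbf N|\sum_\Lambda\sum_J\max_{\mathbf k\in\Lambda}\Big(\prod_{q\notin J}M^{(q)}_{k_q}\prod_{q\in J}R^{(q)}_{k_q}h\Big)^2.$$
For $q\in J$ we replace the maximum over $k_q$ by a sum. For $q\notin J$, the expression in brackets is a martingale for $(\mathcal F^{(q)}_{k_q})$ as $k_q$ runs through its class. We apply Doob's inequality as in (3), and then orthogonality. The conditional expectation of the maximum is thus at most
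$$4^d\sum_{\mathbf i\in\Lambda}E_{\mathbf 0}\Big(\prod_{q\notin J}D^{(q)}_{i_q}\prod_{q\in J}R^{(q)}_{i_q}h\Big)^2.$$
The function in brackets is the image of $U_{\mathbf i+\mathbf N_J}h$ under an orthogonal projection which commutes with multiplication by $1_A$ for all $A\in\mathcal F_{\mathbf 0}$. Its conditional second moment is therefore at most $Q^{\mathbf i+\mathbf N_J}h^2$. Summing over $\Lambda$ and $J$ gives the lemma. ∎

As an illustration, take $d$ independent stationary ergodic Markov chains $\xi^{(1)},\dots,\xi^{(d)}$, let $T_q$ shift the $q$-th chain, and let $f=h(\xi_0^{(1)},\dots,\xi_0^{(d)})$. Then $Q_q$ acts on $h$ as the $q$-th transition operator. For $d\ge2$ and nontrivial chains the action is ergodic, but none of its generators is. Under (14), Theorem 8 shows that the normalized multisample statistics $|\mathbf n|^{-1/2}\sum_{\mathbf 1\le\mathbf i\le\mathbf n}h(\xi^{(1)}_{i_1},\dots,\xi^{(d)}_{i_d})$ have the same limit from almost every starting point as in equilibrium.

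## References

[CM] C. Cuny, F. Merlevède, On martingale approximations and the quenched weak invariance principle, *Ann. Probab.* 42 (2014).

[DL] Y. Derriennic, M. Lin, The central limit theorem for Markov chains with normal transition operators, started at a point, *Probab. Theory Related Fields* 119 (2001).

[Fu] H. Furstenberg, *Recurrence in Ergodic Theory and Combinatorial Number Theory*, Princeton University Press, 1981.

[Gi] D. Giraudo, Invariance principle via orthomartingale approximation, *Stoch. Dyn.* 18 (2018).

[GiLV] D. Giraudo, E. Lesigne, D. Volný, What can be the limit in the CLT for a field of martingale differences?, arXiv:2405.14447.

[Go] M. I. Gordin, Martingale-coboundary representation for a class of random fields, *J. Math. Sci.* 163 (2009).

[Kr] U. Krengel, *Ergodic Theorems*, de Gruyter, 1985.

[PU] M. Peligrad, S. Utev, A new maximal inequality and invariance principle for stationary sequences, *Ann. Probab.* 33 (2005).

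[PV] M. Peligrad, D. Volný, Quenched invariance principles for orthomartingale-like sequences, *J. Theoret. Probab.* 33 (2020).

[PZ] M. Peligrad, N. Zhang, On the normal approximation for random fields via martingale methods, *Stochastic Process. Appl.* 128 (2018).

[RZ] L. Reding, N. Zhang, On the quenched functional central limit theorem for stationary random fields under projective criteria, *ALEA* 21 (2024).

[S] R. T. Smythe, Strong laws of large numbers for $r$-dimensional arrays of random variables, *Ann. Probab.* 1 (1973).

[Vi] C. Villani, *Optimal Transport: Old and New*, Springer, 2009.

[V15] D. Volný, A central limit theorem for fields of martingale differences, *C. R. Math. Acad. Sci. Paris* 353 (2015).

[V19] D. Volný, On limit theorems for fields of martingale differences, *Stochastic Process. Appl.* 129 (2019). Statements are numbered as in the arXiv version of March 2018.

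[V26] D. Volný, On convergence to non normal laws for ergodic random fields, arXiv:2605.31085.

[VWa] D. Volný, Y. Wang, An invariance principle for stationary random fields under Hannan's condition, *Stochastic Process. Appl.* 124 (2014).

[VWo] D. Volný, M. Woodroofe, An example of non-quenched convergence in the conditional central limit theorem for partial sums of a linear process, in *Dependence in Probability, Analysis and Number Theory*, Kendrick Press, 2010.

[WaW] Y. Wang, M. Woodroofe, A new condition for the invariance principle for stationary random fields, *Statist. Sinica* 23 (2013).

[ZRP] N. Zhang, L. Reding, M. Peligrad, On the quenched central limit theorem for stationary random fields under projective criteria, *J. Theoret. Probab.* 33 (2020).
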